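\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Convergence of the reflection function]{An elementary proof of the convergence of the reflection function of a formal biholomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a formal biholomorphism between two germs of real analytic hypersurfaces in $\C^n$, the first of which is minimal. A theorem of Mir asserts that the reflection function of $f$ converges. We give a short, self-contained proof, whose only tools are the implicit function theorem, Cauchy's inequality and Baire's theorem. It consists in comparing the reflection functions of $f$ and $f^{-1}$ along holomorphic curves.
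\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $M'$ be real analytic hypersurfaces through the origin of $\C^n$, $n\geq 2$, with real analytic defining functions $\rho$ and $\rho'$. By a \emph{formal biholomorphism} $f:(M,0)\to(M',0)$ we mean an element of $(\C[[z]])^n$ with $f(0)=0$ and invertible linear part, such that $\rho(z,\bar z)$ divides $\rho'(f(z),\overline{f(z)})$ in $\C[[z,\bar z]]$. Such a map may diverge. Mir \cite{Mir} proved that, if $M$ is minimal, the Segre variety of $M'$ attached to $f(z)$ nevertheless depends holomorphically on $z$. In other words, the \emph{reflection function} of $f$ converges. The purpose of this paper is to give a simpler proof of that theorem.

Convergence of $f$ itself was proved by Chern and Moser \cite{CM} for Levi-nondegenerate hypersurfaces, and by Baouendi, Ebenfelt and Rothschild \cite{BER} for essentially finite ones. Mir's theorem yields it for all minimal holomorphically nondegenerate hypersurfaces, a case also treated by Merker \cite{Me1}. The theorem was extended to higher codimension by Baouendi, Mir and Rothschild \cite{BMR} (see also Merker \cite{Me2}), and to maps of generic full rank between hypersurfaces by Suny\'e \cite{Su}. For later developments, see Lamel and Mir \cite{LM}.

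The proofs in \cite{Mir, BMR, Me2, Su} combine reflection identities, obtained by repeated differentiation along the CR directions, with Artin's approximation theorem in several variables \cite{A}. The two written for hypersurfaces, \cite{Mir} and \cite[\S 3]{Su}, use Artin's theorem first to get Cauchy estimates on the first Segre set, and again on the third Segre set. They conclude by a rank computation and a convergence theorem of Gabrielov \cite{Ga} (see also \cite{EH}).

Our proof uses neither the theorem of Artin nor that of Gabrielov. It rests on two observations. First, the reflection functions of $f$ and of the conjugate of $f^{-1}$ are inverse to one another in one variable, the other variables being parameters. Implicit differentiation therefore carries information from either one to the other, and this replaces the reflection identities. Second, it is enough to carry this information along holomorphic curves, because convergence can be tested on lines. The formal series to be controlled then depend on a single variable, and the substitute for Artin's theorem that is needed follows in one paragraph from the implicit function theorem. The general plan of propagating jets from one Segre set to the next comes from Baouendi, Ebenfelt and Rothschild (see \cite{BER}), and its application to the reflection function from \cite{Mir, Me1, BMR}.

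\section{Statement of main results}\label{sec:statement}

Write $\zeta=(\zeta',\zeta_n)\in\C^{n-1}\times\C$ for the target coordinates, numbered so that $\partial\rho'/\partial\zeta_n(0)\neq0$. For $\omega$ near $0$, the Segre variety $\{\zeta:\rho'(\zeta,\bar\omega)=0\}$ is a graph
$$\zeta_n=\Phi'(\bar\omega,\zeta'),$$
where $\Phi'$ is a convergent series vanishing at $0$. A bar over a power series denotes conjugation of its coefficients. The hypersurface $M$ is \emph{minimal} at $0$ when no germ at $0$ of a complex hypersurface lies in $M$. We shall prove the following.

\begin{theorem}[{\cite[Theorem 2.1]{Mir}}]\label{th1}
If $M$ is minimal at $0$, then for every formal biholomorphism $f:(M,0)\to(M',0)$ the reflection function
$$\cR(z,\lambda):=\bar\Phi'(f(z),\lambda),\qquad (z,\lambda)\in\C^n\times\C^{n-1},$$
is a convergent power series.
\end{theorem}

The same tools give the main application of this theorem. Recall that $M'$ is \emph{holomorphically nondegenerate} \cite{St} if no nonzero germ of a holomorphic vector field is tangent to it.

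\begin{theorem}[{\cite[Theorem 2.2]{Mir}, \cite{Me1}}]\label{th2}
If $M$ is minimal at $0$ and $M'$ is holomorphically nondegenerate, then every formal biholomorphism $f:(M,0)\to(M',0)$ converges.
\end{theorem}

\section{Definitions and notations}

We denote by $\C\{x\}\subset\C[[x]]$ the rings of convergent and of formal power series. The letter $t$ always stands for one complex variable. A \emph{curve} is an $n$-tuple of convergent series in one variable vanishing at $0$; it may be identically zero.

Since $\rho$ and $\rho'$ are real valued, their complexifications satisfy $\rho(z,w)=\bar\rho(w,z)$ and $\rho'(\zeta,\eta)=\bar\rho'(\eta,\zeta)$. We split the variables as
$$z=(z',z_n),\quad w=(w',w_n),\quad \eta=(\lambda,\mu)\quad\text{in }\C^{n-1}\times\C,$$
and write $f=(f',f_n)$. Then $\rho'(\zeta,\eta)$ is a unit times $\mu-\bar\Phi'(\zeta,\lambda)$, so the assumption on $f$ reads
\begin{equation}\label{eq:map}
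\bar f_n(w)-\cR(z,\bar f'(w))\in\rho(z,w)\,\C[[z,w]].
\end{equation}

Neither theorem is affected by a holomorphic change of the source coordinates. We choose them so that the smooth complex hypersurface $\{\rho(z,0)=0\}$ is $\{z_n=0\}$. Then $\rho(z,w)$ is a unit times $z_n-\Phi(w,z')$, with $\Phi$ convergent, and
\begin{equation}\label{eq:coord}
\Phi(0,z')\equiv0,\qquad \rho(0,(w',0))=\bar\rho((w',0),0)\equiv0.
\end{equation}
If $M$ is minimal at $0$, it does not contain $\{z_n=0\}$, and therefore
\begin{equation}\label{eq:min}
\Phi((w',0),z')\not\equiv0.
\end{equation}

\section{Two results on power series}

Both lemmas of this section are classical, and we prove them in full. The first goes back to Hartogs \cite{Ha}; see Zorn \cite{Zo} and Lelong \cite{Le}.

\begin{lemma}\label{lem:lines}
Let $F\in\C[[x]]$, $x\in\C^N$. If $F(ta)\in\C\{t\}$ for all $a$ in a nonempty open set $\Omega\subset\C^N$, then $F$ converges.
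\end{lemma}

\begin{proof}
Let $F_j$ be the homogeneous part of $F$ of degree $j$. The closed sets $\{a:|F_j(a)|\leq m^j\text{ for all }j\geq1\}$, $m=1,2,\ldots$, cover $\Omega$. By Baire's theorem, one of them contains a ball $\{a+x:|x|\leq\epsilon\}$. Now $F_j(x)$ is the coefficient of $t^j$ in $F_j(a+tx)$, so Cauchy's inequality gives $|F_j(x)|\leq m^j$ for $|x|\leq\epsilon$, $j\geq1$. Hence $\sum F_j$ converges uniformly for $|x|\leq\epsilon/(2m)$.
\end{proof}

The second is a form of the one-variable case of P\l oski's theorem \cite{Pl}. The substitution used in its proof is the one underlying N\'eron's desingularization and Tougeron's implicit function theorem (see \cite{Ro}). Call $W\in(t\C[[t]])^l$ \emph{independent} if the only $h\in\C\{t,v\}$, $v\in\C^l$, with $h(t,W(t))=0$ is $h=0$. The empty tuple ($l=0$) is independent.

\begin{lemma}\label{lem:param}
Every $V\in(t\C[[t]])^k$ can be written as $V(t)=U(t,W(t))$, where $U$ is a convergent map and $W\in(t\C[[t]])^l$ is independent, for some $l\geq0$.
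\end{lemma}

\begin{proof}
Among all representations $V=U(t,W)$ with $U$ convergent and $W(0)=0$ (one is given by $W=V$), take one with $l$ minimal. Suppose that $h(t,W(t))=0$ with $h\neq0$ convergent. As $h(t,W(t)+v)\neq0$, some derivative of $h$ in $v$ is nonzero at $v=W(t)$. Replacing $h$ by a suitable derivative, we may thus assume that
$$h(t,W(t))=0,\qquad \frac{\partial h}{\partial v}(t,W(t))=t^m(c+O(t)),$$
where $m\geq0$ and $c\in\C^l$ is nonzero, say $c_l\neq0$. Write $W=P+t^{m+1}X$, with $P$ polynomial and $X(0)=0$. By Taylor's formula,
$$h(t,P+t^{m+1}v)=h\big(t,W+t^{m+1}(v-X)\big)\equiv t^{2m+1}\,c\cdot v \pmod{t^{2m+2}}.$$
The left-hand side converges, so it equals $t^{2m+1}\tilde h(t,v)$, where $\tilde h$ converges, $\tilde h(0,v)=c\cdot v$ and $\tilde h(t,X(t))=0$. By the implicit function theorem, $X_l$ is a convergent function of $t,X_1,\ldots,X_{l-1}$. The same is then true of $W$ and of $V$, which contradicts the choice of $l$.
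\end{proof}

\section{The reflection principle along curves}

Minimality plays no role in this section. Let $g$ be the formal inverse of $\bar f$. We consider the two series
$$\cR(z,\lambda)=\bar\Phi'(f(z),\lambda),\qquad \cS(\eta,z'):=\Phi(g(\eta),z').$$
A curve $z(t)$ is called \emph{$\cR$-good}, and a curve $\eta(t)=(\lambda(t),\mu(t))$ is called \emph{$\cS$-good}, if for all $\gamma\in\N^n$ one has, respectively,
$$(\partial_z^\gamma\cR)(z(t),\lambda)\in\C\{t,\lambda\},\qquad(\partial_\eta^\gamma\cS)(\eta(t),z')\in\C\{t,z'\}.$$
By the chain rule,
\begin{equation}\label{eq:chain}
\partial_\eta^\gamma\cS(\eta,z')=A_\gamma(J_\gamma(\eta),z'),\qquad J_\gamma:=\big(\partial^\beta g-\partial^\beta g(0)\big)_{|\beta|\leq|\gamma|},
\end{equation}
with $A_\gamma$ convergent, and likewise for $\cR$. In particular, the zero curve is $\cR$-good. The next proposition produces new good curves from known ones.

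\begin{proposition}\label{prop}
Let $z(t)$ and $\eta(t)$ be curves such that
\begin{equation}\label{eq:link}
\mu(t)=\cR(z(t),\lambda(t))\qquad\text{or}\qquad z_n(t)=\cS(\eta(t),z'(t)).
\end{equation}
Then $z(t)$ is $\cR$-good if and only if $\eta(t)$ is $\cS$-good.
\end{proposition}

We first record the invariance of Segre varieties in a symmetric form. In the language of \cite{BMR}, it provides a second generator of the reflection ideal.

\begin{lemma}\label{lem:sym}
There is a unit $u\in\C[[z,\eta]]$ such that
\begin{equation}\label{eq:sym}
\mu-\cR(z,\lambda)=u(z,\eta)\,\big(z_n-\cS(\eta,z')\big).
\end{equation}
\end{lemma}

\begin{proof}
Setting $w=g(\eta)$ in \eqref{eq:map} gives \eqref{eq:sym} for some series $u$. Differentiating in $\mu$ at the origin gives $1=-u(0)\cS_\mu(0)$, so $u(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{lem:sym}, the two conditions in \eqref{eq:link} are equivalent, and $(z,\cR)$ and $(\eta,\cS)$ play symmetric roles. So it suffices to prove one implication. Assume that $z(t)$ is $\cR$-good.

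By \eqref{eq:sym} we have $\cR\big((z',\cS(\eta,z')),\lambda\big)=\mu$. Hence $\cR_{z_n}(0)\neq0$ and
$$\cS_\mu=1/\cR_{z_n},\qquad \cS_{\lambda}=-\cR_{\lambda}/\cR_{z_n},\qquad \cS_{z'}=-\cR_{z'}/\cR_{z_n},$$
the right-hand sides being evaluated at $z_n=\cS(\eta,z')$. By induction, every derivative of $\cS$ of positive order is a polynomial in $1/\cR_{z_n}$ and the derivatives of $\cR$, evaluated in the same way. All derivatives of $\cR$ converge along $(z(t),\lambda(t))$, and $\cS(\eta(t),z'(t))=z_n(t)$. Therefore $\cS$ and all its derivatives converge along $(\eta(t),z'(t))$. Fix $\gamma\in\N^n$. We have just shown that each coefficient $F_\alpha(t)$ of
$$F(t,y):=(\partial_\eta^\gamma\cS)(\eta(t),z'(t)+y)=\sum_{\alpha\in\N^{n-1}}F_\alpha(t)\,y^\alpha$$
is convergent.

By Lemma \ref{lem:param}, $J_\gamma(\eta(t))=U(t,W(t))$ with $U$ convergent and $W$ independent. By \eqref{eq:chain}, $F(t,y)=B(t,W(t),y)$, where
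$$B(t,v,y):=A_\gamma(U(t,v),z'(t)+y)=\sum_\alpha B_\alpha(t,v)\,y^\alpha$$
is convergent. For each $\alpha$, the convergent series $B_\alpha(t,v)-F_\alpha(t)$ vanishes at $v=W(t)$, so it is zero. Thus $F(t,y)=B(t,0,y)$ converges. Substituting $y=z'-z'(t)$, we conclude that $\eta(t)$ is $\cS$-good.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
We apply Proposition \ref{prop} twice, starting from the zero curve, and then check that the curves obtained suffice for Lemma \ref{lem:lines}.

The map $e(\lambda):=(\lambda,\cR(0,\lambda))=(\lambda,\bar\Phi'(0,\lambda))$ is convergent. Taking $z=0$ and $w=(w',0)$ in \eqref{eq:map} and using \eqref{eq:coord}, we get $e(\bar f'(w',0))=\bar f(w',0)$. Hence, by \eqref{eq:min},
$$\cS\big(e(\bar f'(w',0)),z'\big)=\Phi((w',0),z')\not\equiv0.$$
So $\cS(e(\lambda),z')\not\equiv0$, and we can fix $a\in\C^{n-1}$ such that
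$$q(s,z'):=\cS(e(sa),z')\not\equiv0,\qquad s\in\C.$$
The zero curve and the curve $e(ta)$ satisfy the first condition in \eqref{eq:link}. By Proposition \ref{prop}, $e(ta)$ is $\cS$-good. In particular $q$ converges, and the reparametrized curve $e(t\sigma(t)a)$ is $\cS$-good for every $\sigma\in\C\{t\}$. By Proposition \ref{prop} again, now with the second condition in \eqref{eq:link}, all the curves
\begin{equation}\label{eq:curves}
z(t)=\big(tx,\ q(t\sigma(t),tx)\big),\qquad x\in\C^{n-1},\ \sigma\in\C\{t\},
\end{equation}
are $\cR$-good.

Let $q_d$ be the nonzero homogeneous part of $q$ of lowest degree $d$. Since $q(0,z')=\Phi(0,z')=0$, we have $d\geq1$ and $\partial q_d/\partial s\not\equiv0$. Consequently the set
$$\Omega:=\{(x,c)\in\C^{n-1}\times\C:\ s\mapsto q_d(s,x)-c^d\text{ has a simple root}\}$$
is nonempty, and it is open because simple roots persist. Let $(x,c)\in\Omega$, with simple root $s_0$. The function $t^{-d}q(ts,tx)=q_d(s,x)+O(t)$ is holomorphic near $(t,s)=(0,s_0)$. The implicit function theorem therefore gives $\sigma\in\C\{t\}$ with $q(t\sigma(t),tx)=(tc)^d$. By \eqref{eq:curves}, the curve $(tx,(tc)^d)$ is $\cR$-good.

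It follows that the series $\cR((z',z_n^d),\lambda)$ converges on every line through $0$ with direction in $\Omega\times\C^{n-1}$. By Lemma \ref{lem:lines} it converges. Its coefficients are those of $\cR$, so $\cR$ converges as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Expand $\bar\Phi'(\zeta,\lambda)=\sum_\alpha\phi_\alpha(\zeta)\lambda^\alpha$. As in \cite{Mir}, we use Stanton's criterion \cite{St}: some $n$ of the $\phi_\alpha$ form a map $\phi$ whose Jacobian determinant $\Delta$ is not identically zero. Indeed, otherwise linear algebra over the quotient field of $\C\{\zeta\}$ gives a nonzero holomorphic vector field annihilating every $\phi_\alpha$, and this field is tangent to $M'$.

By Theorem \ref{th1}, $\psi:=\phi\circ f$ converges. As $f$ is invertible, $\Delta\circ f\not\equiv0$, so $\Delta(f(ta))\not\equiv0$ for all $a$ in a nonempty open subset of $\C^n$. For such $a$, write $f(ta)=U(t,W(t))$ as in Lemma \ref{lem:param}. Then $\Delta\circ U\not\equiv0$, and $\phi(U(t,v))=\psi(ta)$ because $W$ is independent. Differentiating this identity in $v$ gives $\partial U/\partial v=0$. Thus $f(ta)=U(t,0)$ converges, and Lemma \ref{lem:lines} shows that $f$ converges.
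\end{proof}

\begin{remark}
Minimality enters only through \eqref{eq:min}. It cannot be omitted, by the examples of Kossovskiy and Shafikov \cite{KS}. The invertibility of $f$ is needed to define $\cS$, so the argument above does not cover the extensions to noninvertible maps in \cite{BMR, Su}.
\end{remark}

\end{document}
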